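# The crossover from the $p$-spin model to the random energy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derrida introduced the random energy model as the large-$p$ limit of the Ising $p$-spin model. We determine how fast $p$ must grow with the number $N$ of spins for the two models to have the same extremal process: this happens if and only if $p-\log_2N+\frac12\log_2\log N\to\infty$. In the critical window the limit is an explicit Poisson cluster process. Below the window the cluster maxima remain Poissonian, provided $p$ is at least a multiple of $\log N$. The one-step replica symmetry breaking (1RSB) formula gives their centering up to $o(1)$ above a second threshold, $p\sim\frac13\log_2N$, and fails below it. For large fixed $p$, we deduce that the ground state energy per spin lies below its 1RSB value by an amount of exact order $p^{5/2}8^{-p}$.

## 1. Introduction

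The Ising $p$-spin model is one of the basic mean-field spin glasses. It is the Gaussian field on $\Sigma_N=\{-1,1\}^N$ given by
$$H(\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^N g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},$$
with independent standard Gaussian couplings. Its covariance is $NR(\sigma,\tau)^p$, where $R(\sigma,\tau)=N^{-1}\sum_i\sigma_i\tau_i$ is the *overlap*. We call $M_N=\max_\sigma H(\sigma)$ the ground state energy.

For even $p$ we have $H(\sigma)=H(-\sigma)$. In that case we identify $\sigma$ with $-\sigma$, replace $R$ by $|R|$, and put $\kappa=2$. For odd $p$ we put $\kappa=1$. The resulting configuration space $\Omega$ has $2^N/\kappa$ points and carries the distance $d=N(1-R)/2$.

Derrida [6] observed that the correlations disappear as $p\to\infty$. This led him to the *random energy model* (REM), in which the energies are independent Gaussian variables of variance $N$. Let
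$$\beta=\sqrt{2\log2},\qquad \ell_N=\beta^{-1}\log\big(\kappa\beta\sqrt{2\pi N}\big),\qquad m_N=\beta N-\ell_N .$$
In the REM, the *extremal process*
$$\Xi_N=\sum_{\sigma\in\Omega}\delta_{H(\sigma)-m_N}$$
converges to the Poisson point process $\mathrm{PPP}(\beta \mathrm e^{-\beta x}dx)$. Bovier, Kurkova and Löwe [4] showed how this process governs the low-temperature fluctuations. The normal comparison lemma [14] transfers the convergence to the $p$-spin model when $p$ exceeds a large multiple of $\log N$. To our knowledge, it has remained open where Derrida's approximation of the extremes breaks down, and what replaces it.

Most earlier work lets $N\to\infty$ first and concerns the leading order. The limit $e_p=\lim_N\mathbb EM_N/N$ is given by the infinite-dimensional variational formula of Auffinger and Chen [2]. Restricting that formula to one step of replica symmetry breaking gives Guerra's bound [11]
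$$e_p\le\bar e_p:=\min_{y>0}\frac{\Lambda(y)}y,\qquad \Lambda(y)=\frac{y^2}2+\log\big(2\Phi(y\sqrt p)\big),\tag{1.1}$$
where $\Phi=1-\bar\Phi$ is the standard normal distribution function.

Gross and Mézard [10] found that one step suffices at $p=\infty$. Gardner [9] studied large finite $p$ by the replica method and predicted full replica symmetry breaking at low temperature. Zhou [21] has recently established her phase diagram, and the inequality in (1.1) is strict by a theorem of Auffinger, Chen and Zeng [3]. In the other direction, Talagrand's estimate of the critical temperature [19] implies, by convexity of the free energy, that $e_p\ge(1-2^{-p})\beta$. Gamarnik, Jagannath and Kızıldağ [8] gave an elementary proof that $e_p\to\beta$. These bounds locate $e_p$ only to within order $2^{-p}$. For *spherical* spins one step is exact, and Subag and Zeitouni [18] obtained Poisson statistics with an explicit centering.

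The following heuristic identifies the relevant scales. Suppose that $H(\sigma)\approx\beta N$. Flipping one spin changes the energy by a Gaussian amount of mean about $-2p\beta$ and variance about $4p$. The flip raises the energy with probability about
$$q:=\bar\Phi(\beta\sqrt p)\sim\frac{2^{-p}}{\sqrt{4\pi p\log 2}}.$$
Thus of the order of $Nq$ spins can be flipped at bounded cost. The $n$ cheapest flips cost at most about $n/(Nq)$ each, and exert a field of order $p\sqrt{n/N}$ on one another. They frustrate each other when $n\lesssim Np^2q^2$, and the total energy involved is then of order $Np^4q^3$. We therefore set
$$\lambda=Nq,\qquad \Delta=Np^4q^3\asymp Np^{5/2}8^{-p}.$$

We prove that $\lambda$ measures the error of the REM and that $\Delta$ measures the error of the 1RSB formula. The results are stated in Section 2 and proved in Section 3. Section 4 lists some remaining questions.

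## 2. Main results

Point processes converge in law for the vague topology on $(-\infty,\infty]$, so convergence of the maximum is included. Our first result describes the end of the REM regime.

**Theorem 1.** *Let $p=p(N)\to\infty$.*

*(i) If $\lambda\to\lambda_\infty\in[0,\infty)$, then $\Xi_N$ converges to*
$$\sum_j\ \sum_{S\ \mathrm{finite}}\delta_{\,x_j-\lambda_\infty/\beta-\sum_{i\in S}\varepsilon_{j,i}}.$$
*Here $(x_j)$ is a $\mathrm{PPP}(\beta \mathrm e^{-\beta x}dx)$, each $(\varepsilon_{j,i})_i$ is a Poisson process on $(0,\infty)$ of intensity $\frac12\lambda_\infty\beta \mathrm e^{\beta\varepsilon/2}d\varepsilon$, and all these processes are independent. If $\lambda_\infty=0$, only $S=\emptyset$ occurs.*

*(ii) If $\lambda\to\infty$, then $(m_N-M_N)/\lambda\to1/\beta$ in probability.*

*In particular, $\Xi_N$ has the same limit as in the REM if and only if*
$$p-\log_2N+\tfrac12\log_2\log N\to+\infty .$$

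When $\lambda\to\infty$ we keep one point from each cluster. For $0<\varrho<1$, call $\sigma$ a *$\varrho$-extremum* if $H(\sigma)\ge H(\tau)$ whenever $R(\sigma,\tau)\ge\varrho$.

**Theorem 2.** *Let $p\ge\alpha\log_2N$ for some $\alpha>0$. There is a deterministic sequence $a_N$ such that, for every $0<\varrho<1$,*
$$\sum_{\sigma\ \varrho\text{-extremum}}\delta_{H(\sigma)-a_N}\ \Longrightarrow\ \mathrm{PPP}(\beta \mathrm e^{-\beta x}dx).$$
*In particular, $\mathbb P[M_N\le a_N+x]\to\exp(-\mathrm e^{-\beta x})$. If $\Delta\to0$, then*
$$a_N=N\bar e_p-\ell_N+o(1).\tag{2.1}$$
*In general, there are constants $c,C>0$ depending only on $\alpha$ such that, for large $N$,*
$$c\Delta-C\le N\bar e_p-a_N\le C(\Delta+\log N).\tag{2.2}$$

Thus (2.1) holds when $p-\frac13\log_2N-\frac56\log_2\log N\to\infty$. If instead $p\le\frac13\log_2N$, then $\Delta\ge c(\log N)^{5/2}$, and (2.1) is wrong by a diverging amount.

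The regime $p\asymp\log N$ also controls the thermodynamic limit at fixed $p$.

**Theorem 3.** *There are absolute constants $p_0,c,C>0$ such that, for all $p\ge p_0$ and $N\ge2^{8p}$,*
$$c\,p^{5/2}8^{-p}\le\bar e_p-\frac{\mathbb EM_N}N\le C\,p^{5/2}8^{-p}.$$
*The same bounds hold for $\bar e_p-e_p$. In particular, as $p\to\infty$,*
$$e_p=\beta-\frac q\beta-\Big(\frac\beta2+o(1)\Big)p^2q^2 .$$

The proofs have three main ingredients. To state them, assume without loss of generality that $\alpha\le1/9$, and put
$$\eta=N^{-\alpha/4},\qquad r=\eta N,\qquad B(\sigma)=\{\tau:d(\sigma,\tau)\le r\}.$$
Note that $q\le2^{-p}\le\eta^4$ when $p\ge\alpha\log_2N$. Call $\sigma$ *high* if $H(\sigma)\ge(\beta-\eta^3)N$. A *peak* is a high configuration $\sigma$ that maximizes $H$ on $B(\sigma)$. A tuple is *$\eta$-separated* if its pairwise overlaps are at most $\eta$ in absolute value.

The first ingredient excludes intermediate overlaps. It is a quantitative form of the overlap gap of [19, 8].

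**Lemma 4.** *Let $p\ge\alpha\log_2N$ and fix $j\ge1$. Consider the tuples $(\sigma^1,\dots,\sigma^j,\tau)$ of high configurations for which $(\sigma^1,\dots,\sigma^j)$ is $\eta$-separated and*
$$\max_i|R(\tau,\sigma^i)|>\eta,\qquad \min_i d(\tau,\sigma^i)>r/4 .$$
*Their expected number is at most $\mathrm e^{-\eta^2N/5}$ for large $N$.*

With $j=1$, this shows that the thinning does not depend on $\varrho$. The technique of passing from an overlap gap to a Poisson limit for the cluster maxima was used by Arguin, Bovier and Kistler [1] for branching Brownian motion.

The second ingredient is the main one. A high configuration is a peak with probability roughly $\mathrm e^{-\lambda}$, and (2.1) requires this probability up to a factor $1+o(1)$.

**Proposition 5.** *Let $\alpha\log_2N\le p\le8\log_2N$. Uniformly for $\mu=\beta+O(1/p)$,*
$$\mathbb E\Big[\mathrm e^{\mu H(\sigma)};\ H(\sigma)=\max_{B(\sigma)}H\Big]=2^{-N}\exp\big(N\Lambda(\mu)+O(\Delta)+o(1)\big).$$

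The third ingredient shows that an error of order $\Delta$ is really present. Let $y_*$ be a minimizer in (1.1).

**Proposition 6.** *There are $p_0,c>0$ such that, for all $p\ge p_0$ and all $N$,*
$$\mathbb E\,\mathrm e^{y_*M_N}\le\exp\big(y_*(N\bar e_p-c\Delta)\big).$$

## 3. Proofs

Constants $c,C$ may change from line to line. We put $h=N^{-2}$.

For Theorem 3 with odd $p$ we need one more covariance. Except in Section 3.3, $H$ has covariance $N\xi(R)$, where either $\xi(x)=x^p$, or $p$ is odd and $\xi(x)=\frac12(x^{p-1}+x^{p+1})$. We identify $\pm\sigma$ and take $\kappa=2$ whenever $\xi$ is even. In both cases,
$$\xi(1)=1,\qquad\xi'(1)=p,\qquad 0\le\xi''\le p^2\text{ on }[0,1],\qquad|\xi(x)|\le|x|^{p-1}.$$

We use Prékopa's theorem [17] in the following form. If $f$ is log-concave, $X$ is a Gaussian vector and $m$ is a fixed vector, then $\mu\mapsto\mathbb Ef(X+\mu m)$ is log-concave. We combine it with the elementary fact that
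$$g\le0\text{ concave},\ \ g(x_0)\ge-L\quad\Longrightarrow\quad g'\le L/\ell\ \text{ on }[x_0+\ell,\infty).\tag{3.1}$$
Derivatives of concave functions are taken from the right.

We also record that, as $p\to\infty$,
$$y_*=\beta+O(pq),\qquad \Lambda'(y_*)=\bar e_p=\beta-q/\beta-(\beta/2+o(1))p^2q^2.\tag{3.2}$$
Indeed, $y^{-1}\log(2\Phi(y\sqrt p))$ is decreasing, so $\Lambda(y)/y\ge2\log2-o(1)>\beta$ for $y\le1/2$. For $y\ge1/2$,
$$\Lambda(y)/y=\beta+(y-\beta)^2/(2y)+y^{-1}\log\Phi(y\sqrt p),$$
and the last term is $O(\mathrm e^{-p/8})$. Hence $y_*=\beta+O(\mathrm e^{-p/16})$. On this range the last term has derivative $(1+o(1))pq$, and its value at $\beta$ is $-q/\beta+O(q^2)$. Minimizing gives (3.2).

### 3.1. Overlaps and decoupling

**Proof of Lemma 4.** We may assume that $|R(\tau,\sigma^i)|$ is largest for $i=1$. Write $R=R(\tau,\sigma^1)=1-2x$ and $\rho=\max(\xi(R),0)$. For $i\ge2$,
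$$|R(\tau,\sigma^1)|+|R(\tau,\sigma^i)|\le1+|R(\sigma^1,\sigma^i)|\le1+\eta .$$
So every pair other than $(\sigma^1,\tau)$ has correlation at most $0.6^{p-1}=o(\eta^2)$. Let
$$Y=\frac{H(\sigma^1)+H(\tau)}{1+\rho}+\sum_{i\ge2}H(\sigma^i),\qquad A=j+\frac{1-\rho}{1+\rho}.$$
Then $\operatorname{Var}Y\le N(A+o(\eta^2))$. If all $j+1$ configurations are high, then $Y\ge A(\beta-\eta^3)N$, and this has probability at most $2^{-AN}\mathrm e^{o(\eta^2N)}$.

Given $x$, there are at most $2^{jN}\mathrm e^{N\operatorname{ent}(x)}$ tuples, where $\operatorname{ent}(x)=-x\log x-(1-x)\log(1-x)$. It therefore suffices to show that
$$\frac{1-\rho}{1+\rho}\log2-\operatorname{ent}(x)\ge\frac{\eta^2}4.\tag{3.3}$$

If $R<0.8$, then $\log2-\operatorname{ent}(x)\ge R^2/2$ and $\rho\le0.8^{p-3}R^2$. Since $|R|>\eta$, this gives (3.3).

Otherwise $\eta/4<x\le0.1$. From $\rho\le \mathrm e^{-2(p-1)x}$ we get
$$\frac{1-\rho}{1+\rho}\ge\tanh((p-1)x)\ge0.76\min\{(p-1)x,1\}.\tag{3.4}$$
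Moreover $\operatorname{ent}(x)\le0.33$ and $\operatorname{ent}(x)\le x\log(\mathrm e/x)\le x(3+\frac p4\log2)$. The left side of (3.3) is thus at least $x$ for large $N$. ∎

The next lemma provides independence between clusters. It is a multiplicative variant of Gaussian decoupling with sprinkling; compare Muirhead [15]. For $\mathcal A\subset\mathbb R^{B(\sigma)}$, with distances in the supremum norm, let
$$\mathcal A^+=\{\operatorname{dist}(\cdot,\mathcal A)<h\},\qquad\mathcal A^-=\{\operatorname{dist}(\cdot,\mathcal A^c)\ge h\}.$$
We identify such a set with the event that $H|_{B(\sigma)}$ belongs to it.

**Lemma 7.** *Let $p\ge\alpha\log_2N$ and fix $j$. Uniformly over $\eta$-separated tuples and Borel sets $\mathcal A_i\subset\mathbb R^{B(\sigma^i)}$,*
$$(1-o(1))\prod_{i\le j}\mathbb P[\mathcal A_i^-]-\mathrm e^{-N^2}\le\mathbb P\Big[\bigcap_{i\le j}\mathcal A_i\Big]\le(1+o(1))\prod_{i\le j}\big(\mathbb P[\mathcal A_i^+]+\mathrm e^{-N^2}\big).$$

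**Proof.** Let $F_i=\exp(-N^4\operatorname{dist}(\cdot,\mathcal A_i))$. Then $1_{\mathcal A_i}\le F_i\le1_{\mathcal A_i^+}+\mathrm e^{-N^2}$ and $\|\nabla F_i\|_1\le N^4F_i$ almost everywhere. The gradient bound survives mollification.

Covariances between different balls are at most $N(5\eta)^{p-1}$ in absolute value. Multiply them by $t\in[0,1]$, leaving the covariances within each ball unchanged. Gaussian integration by parts involves only first derivatives of the $F_i$, and gives
$$\Big|\frac d{dt}\log\mathbb E_t\prod_iF_i\Big|\le j^2N^9(5\eta)^{p-1}\to0.$$
Hence $\mathbb E\prod F_i=(1+o(1))\prod\mathbb EF_i$, which proves the upper bound. For the lower bound, apply this to the sets $\mathcal A_i^-$ and use $(\mathcal A_i^-)^+\subset\mathcal A_i$. ∎

### 3.2. The neighborhood of a high configuration

In this subsection $\alpha\log_2N\le p\le8\log_2N$. Take $\sigma=(1,\dots,1)$ and identify each $\tau\in\Sigma_N$ with the set $S$ of its negative spins. As in Guerra's method [11], we interpolate with a field of independent spins:
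$$H_t(\tau)=\sqrt t\,H(\tau)+\sqrt{(1-t)p}\,\sum_ig_i\tau_i .$$
Define
$$V(k)=tN\big(1-\xi(1-2k/N)\big)+2(1-t)pk,\qquad X_S=H_t(S)-H_t(\emptyset)-\mu V(|S|).$$
Then
$$\operatorname{Cov}(X_S,X_T)=V(|S|)+V(|T|)-V(|S\triangle T|).$$

The field $X$ has the law of the increments $H_t(S)-H_t(\emptyset)$ under the measure tilted by $\mathrm e^{\mu H_t(\emptyset)}$. The law of $H_t$ is invariant under spin flips. Hence, for every $T$ and every measurable $\Psi\ge0$,
$$\mathbb E\Psi(X)=\mathbb E\big[\mathrm e^{\mu X_T}\Psi\big((X_{S\triangle T}-X_T)_S\big)\big].\tag{3.5}$$
This change of origin is familiar from the theory of Pickands constants [7].

Let $X^*=\max_{1\le|S|\le r}X_S$ and $P_t(\mu)=\mathbb P[X^*\le0]$. The left side of Proposition 5 equals $\mathrm e^{\mu^2N/2}P_1(\mu)$, while $P_0(\mu)=\Phi(\mu\sqrt p)^N$. We must therefore prove that
$$\log P_1(\mu)-\log P_0(\mu)=O(\Delta)+o(1).\tag{3.6}$$

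All estimates below are uniform in $t\in[0,1]$ and in $|\mu-\beta|\le L/p$, for any fixed $L$. Put
$$\zeta=p^2/N,\qquad u=\lambda\sqrt\zeta,\qquad s_k=(\zeta k)^{-1/2},$$
so that $\Delta=\zeta\lambda u^2$. We have $V(0)=0$, $V'(0)=2p$ and $-4\zeta\le V''\le0$ on $[0,N/2]$. For $k\le2r$ we have $\zeta k\le2p^2\eta\to0$, so that $s_k\ge2$ and $pk\le V(k)\le2pk$.

Let $\varepsilon_i=-X_{\{i\}}$ be the cost of flipping spin $i$, and let $\mathcal E_\delta=\{\min_i\varepsilon_i\ge\delta\}$. The following lemma controls all flips in terms of single flips. It is a quantitative relative of the stability argument of Palmer and Pond [16].

**Lemma 8.** *For $|\delta|\le1$, $1\le k\le2r$ and $2\le s\le s_k$,*
$$\sum_{|S|=k}\mathbb E\big[\mathrm e^{sX_S}\,\big|\,\mathcal E_\delta\big]\le\Big(\frac{C\lambda\, \mathrm e^{-s\delta}}{sk}\Big)^k\mathrm e^{Cu\sqrt k}.$$

**Proof.** We have $\mathbb E\mathrm e^{sX_S}=\mathrm e^{(s^2-s\mu)V(k)}\le \mathrm e^{2pk(s^2-s\mu)}$. Tilting by $\mathrm e^{sX_S}$ lowers the mean of $\varepsilon_i$ by $s[V(1)+V(k)-V(|S\triangle\{i\}|)]$. For $i\notin S$ this amount is nonnegative, by concavity of $V$. For $i\in S$ it equals $s\chi$, where
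$$\chi=V(1)+V(k)-V(k-1)\in[4p-6\zeta k,\,4p].$$
Therefore
$$\mathbb E[\mathrm e^{sX_S}\mid\mathcal E_\delta]\le \mathrm e^{2pk(s^2-s\mu)}\,\mathbb P[\varepsilon_i\ge\delta+s\chi\ \ \forall i\in S\mid\mathcal E_\delta].\tag{3.7}$$

With independent standard Gaussians $z_0,\dots,z_N$, we may write
$$\varepsilon_i=\mu V(1)+\sqrt{V(2)}\,(z_i+\gamma z_0),\qquad\gamma^2=\frac{2V(1)-V(2)}{V(2)}\le\frac{2\zeta}p.\tag{3.8}$$
Put $a=(\mu V(1)-\delta)/\sqrt{V(2)}=\beta\sqrt p+O(p^{-1/2})$ and $v=s\chi/\sqrt{V(2)}$. Then
$$v-a\ge\frac{4ps-2p\mu+\delta-6\zeta ks}{2\sqrt p}\ge s\sqrt p .$$
Squaring the middle expression and using $\zeta ks^2\le1$ gives
$$\tfrac12(v-a)^2\ge2p(s^2-s\mu)+\tfrac12p\mu^2+s\delta-7 .$$
Hence
$$\mathrm e^{2p(s^2-s\mu)}\,\bar\Phi(v-a)\le Cq\,\mathrm e^{-s\delta}/s.\tag{3.9}$$

Given $z_0$, the conditional probability in (3.7) is the $k$-th power of
$$\frac{\bar\Phi(v-a-\gamma z_0)}{\bar\Phi(-a-\gamma z_0)}\le2\bar\Phi(v-a-\gamma z_0^+)\le2\bar\Phi(v-a)\,\mathrm e^{v\gamma z_0^+}.$$
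Both inequalities use the log-concavity of $\bar\Phi$. The ratio is increasing in $z_0$, and $-(\log\bar\Phi)'(v-a)\le v-a+1\le v$.

It remains to average $\mathrm e^{\theta z_0^+}$, where $\theta=kv\gamma\le4\sqrt k$. Given $\mathcal E_\delta$, the density of $z_0$ is proportional to $\mathrm e^{-z^2/2}\Phi(a+\gamma z)^N$. For $z\ge0$, the logarithmic derivative of the second factor is at most $2N\gamma\Phi'(a)\le Cu$. So, given also that $z_0\ge0$, the variable $z_0$ is stochastically dominated by a Gaussian of mean $Cu$ and variance $1$ conditioned to be positive. Thus
$$\mathbb E[\mathrm e^{\theta z_0^+}\mid\mathcal E_\delta]\le2\mathrm e^{\theta^2/2+Cu\theta}\le C^k\mathrm e^{Cu\sqrt k}.$$
Combine this with (3.7), (3.9) and $\binom Nk\le(\mathrm eN/k)^k$. ∎

**Proof of Proposition 5.** *Step 1: only small sets matter.* With $s=s_k$ and $x=u/\sqrt k$, the bound of Lemma 8 reads
$$\big(Cx\,\mathrm e^{Cx-s_k\delta}\big)^k.\tag{3.10}$$
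Take $\delta=Au\sqrt\zeta=Ap^2q$, so that $s_k\delta=Ax$. For a large constant $A$, (3.10) is at most $4^{-k}$ whatever the value of $x$. Markov's inequality gives $P_t(\mu)\ge\frac23\mathbb P[\mathcal E_\delta]$.

Restricting to $z_0\ge0$ in (3.8) shows that $\mathbb P[\mathcal E_1]\ge \mathrm e^{-C(\lambda+1)}$. By Prékopa's theorem and (3.1), $\log\mathbb P[\mathcal E_{\delta'}]$ is therefore $C(\lambda+1)$-Lipschitz in $\delta'\le1/2$. Since $\lambda\delta=Au^2$, we obtain
$$P_t(\mu)\ge \mathrm e^{-C(\lambda+1)},\qquad P_t(\mu)\ge \mathrm e^{-C(u^2+1)}\,\mathbb P[\mathcal E_{-h}].\tag{3.11}$$

Let $K=C_1(u^2+\log N)$, which is $o(r)$, and let
$$\mathcal B=\{X_S\ge-h\text{ for some }S\text{ with }K<|S|\le2r\}.$$
Apply (3.10) with $\delta=-h$, noting that $s_kh\le1$, and that $x\le C_1^{-1/2}$ for $k>K$. If $C_1$ is large, then $\mathbb P[\mathcal B\mid\mathcal E_{-h}]\le\sum_{k>K}\mathrm e^{-k}$. Increasing $C_1$ if necessary, (3.11) gives
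$$\mathbb P[\mathcal B\cap\mathcal E_{-h}]\le N^{-31}P_t(\mu).\tag{3.12}$$

*Step 2: smoothing.* Let $b=N^{10}$ and
$$Z=\sum_{|S|\le r}\mathrm e^{bX_S}\ge1,\qquad G_S=\frac{\mathrm e^{bX_S}}Z,\qquad F=Z^{\mu/b-1}\le1 .$$
We have $F\ge1-\mathrm e^{-N^2}$ if $X^*\le-h$, and $F\le \mathrm e^{-N^2}$ if $X^*\ge h$. Raising $\mu$ by $h$ lowers $X^*$ by at least $h$. Hence
$$P_t(\mu-h)-\mathrm e^{-N^2}\le\mathbb EF\le P_t(\mu+h)+\mathrm e^{-N^2}.$$
By Prékopa's theorem, (3.1) and (3.11), $0\le(\log P_t)'\le Cp(\lambda+1)=o(N)$. Together with (3.12), this yields
$$\mathbb EF=(1+o(1))P_t(\mu),\qquad\mathbb E[F;\mathcal B]\le N^{-30}\,\mathbb EF.\tag{3.13}$$

*Step 3: the derivative in $t$.* Let
$$D(k)=-\partial_tV(k)=2pk-N\big(1-\xi(1-2k/N)\big).$$
For $k\le2r$ we have $0\le D(k)\le\min(2\zeta k^2,2pN)$. As a function of the $X_S$, $F$ satisfies
$$\partial_SF=-(b-\mu)G_SF,\qquad\partial_S\partial_TF=(b-\mu)\big[(2b-\mu)G_SG_T-b1_{S=T}G_S\big]F .$$
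Gaussian integration by parts gives
$$\frac d{dt}\mathbb EF=(b-\mu)\Big[\Big(b-\frac\mu2\Big)(J_2-J_1)-\frac\mu2J_1\Big],\tag{3.14}$$
where
$$J_1=\sum_{S,T}\omega(S,T)D(|S|),\qquad J_2=\sum_{S,T}\omega(S,T)D(|S\triangle T|).$$
Here $\omega(S,T)=\mathbb E[FG_SG_T]$ if $|S|,|T|\le r$, and $\omega(S,T)=0$ otherwise.

*Step 4: $J_1$ and $J_2$ cancel.* Put $\omega'(S,T)=\omega(S\triangle T,T)$, so that $J_2=\sum\omega'(S,T)D(|S|)$. Both $\omega$ and $\omega'$ have total mass $\mathbb EF$. For $|S|,|T|\le K$, (3.5) gives
$$\omega'(S,T)=\mathbb E\big[\mathrm e^{bX_S+bX_T}Z_T^{\mu/b-3}\big],\qquad Z_T=\sum_{|S'\triangle T|\le r}\mathrm e^{bX_{S'}}.$$
On $\mathcal B^c$ we have $Z_T\le Z+2^N\mathrm e^{-bh}$. So both $\omega$ and $\omega'$ dominate
$$(1-N^{-30})\,\mathbb E[FG_SG_T;\mathcal B^c]\,1_{\{|S|,|T|\le K\}}.$$
On $\mathcal B^c$ we also have $\sum_{|S|>K}G_S\le2^N\mathrm e^{-bh}$. By (3.13), this common lower bound has total mass at least $(1-3N^{-30})\mathbb EF$. Therefore
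$$b^2|J_2-J_1|\le CpN^{-9}\,\mathbb EF=o(\mathbb EF).$$

*Step 5: the size of $J_1$.* For the same reasons, sets with $|S|>K$ contribute $o(\mathbb EF)$ to $bJ_1$. For $k\le K$ we have $D(k)\le2\zeta KV(k)/p$. Thus
$$(b-\mu)J_1\le\frac{2\zeta K}p\,(b-\mu)\,\mathbb E\Big[F\sum_SG_SV(|S|)\Big]+o(\mathbb EF).$$

Keep the function $F$ fixed, and let $g(\mu')$ be the value of $\log\mathbb EF$ when $X_S$ has mean $-\mu'V(|S|)$. Then
$$(b-\mu)\,\mathbb E\Big[F\sum_SG_SV(|S|)\Big]=g'(\mu)\,\mathbb EF .$$
Since $F$ is log-concave and at most $1$, $g$ is concave and nonpositive. As in Step 2, (3.11) gives $g(\mu-1/p)\ge-C(\lambda+1)$. So $g'(\mu)\le Cp(\lambda+1)$ by (3.1).

Inserting these bounds in (3.14), and using $p^2q\log N\to0$, we find
$$\Big|\frac d{dt}\log\mathbb EF\Big|\le C\zeta K(\lambda+1)+o(1)\le C\Delta+o(1).$$
With (3.13), this proves (3.6). ∎

### 3.3. The upper bound

Here $\xi(x)=x^p$ and $R$ is the signed overlap on $\Sigma_N$. We use Guerra's bound for exponential moments, as in [20], with an extra step close to overlap $1$, as in [3]. We include the derivation because we need the bound at finite $N$ and for odd $p$.

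**Proof of Proposition 6.** Let $y=y_*$, $\sqrt v=c_0p^2q$ and $w=v^{-1/2}>y$, where $c_0$ is a small constant. Define $x_*<1$ by $\xi'(x_*)=p-v$. Put
$$\theta(x)=(p-1)x^p,\qquad\Gamma_x(R)=R^p-R\xi'(x)+\theta(x).$$
For $x\in\{x_*,1\}$ we have $\Gamma_x\ge0$ on $[-1,1]$. This follows from convexity when $R\ge0$, and from $\xi'(x)\ge1$ when $R<0$.

With independent standard Gaussians $g,g',z_i,z_i'$, consider the field
$$\sqrt t\Big(H(\sigma)+\sqrt{N\theta(x_*)}\,g+\sqrt{N(\theta(1)-\theta(x_*))}\,g'\Big)+\sqrt{1-t}\sum_i\big(\sqrt{p-v}\,z_i+\sqrt v\,z_i'\big)\sigma_i .$$
Let $Z$ and $G$ be its partition function and Gibbs measure at inverse temperature $b>w$. Let $\mathbb E'$ integrate the primed variables. Put $W=\mathbb E'Z^{w/b}$ and $\langle\cdot\rangle=\mathbb E'[Z^{w/b}\,\cdot\,]/W$. Since $\Gamma_1(1)=0$, integration by parts gives
$$\frac d{dt}\mathbb EW^{y/w}=\frac{yN}2\,\mathbb E\,W^{y/w}\sum_{\sigma,\tau}\Big[(y-w)\Gamma_{x_*}(R)\langle G_\sigma\rangle\langle G_\tau\rangle+(w-b)\Gamma_1(R)\langle G_\sigma G_\tau\rangle\Big]\le0,$$
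where $R=R(\sigma,\tau)$.

Compare $t=1$ with $t=0$ and let $b\to\infty$. This gives $(yN)^{-1}\log\mathbb E\mathrm e^{yM_N}\le\mathcal P(w)$, where
$$\mathcal P(w)=\frac1y\log\mathbb E\,\mathrm e^{yf_w(\sqrt{p-v}\,z)}-\frac y2\theta(x_*)+\frac w2\big[v-\theta(1)+\theta(x_*)\big],$$
$$f_w(x)=\frac1w\log\mathbb E\,\mathrm e^{w|x+\sqrt vz|}-\frac{wv}2 .$$
Replacing $w$ by $y$ in these formulas gives $\mathcal P(y)=\Lambda(y)/y=\bar e_p$. The square bracket equals $\int_{x_*}^1(1-x)\xi''(x)dx$, which lies in $[0,2v^2/p^2]$. Hence
$$\mathcal P(w)-\bar e_p\le\frac1y\log\int \mathrm e^{y(f_w-f_y)}\,d\nu+\frac{v^{3/2}}{p^2},\tag{3.15}$$
where $\nu$ is the law of $\sqrt{p-v}\,z$ tilted by $\mathrm e^{yf_y}$.

The map $z\mapsto|x+\sqrt vz|$ is $\sqrt v$-Lipschitz. By the Gaussian logarithmic Sobolev inequality (Herbst's argument), $f_w(x)$ is therefore nonincreasing in $w$. So $f_w\le f_y$ everywhere. For $|x|\le\sqrt v/10$ and large $p$ there is a definite gain:
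$$f_w(x)\le\big(\log(2\Phi(1))+0.1\big)\sqrt v\le0.63\sqrt v,\qquad f_y(x)\ge\sqrt{2v/\pi}-yv/2\ge0.79\sqrt v .$$
By (3.2), this interval has $\nu$-measure at least $c\sqrt{v/p}\,\mathrm e^{-y^2p/2}\ge cq\sqrt v$. The right side of (3.15) is thus at most
$$-cqv+v^{3/2}/p^2=-(c-c_0)\,c_0^2\,p^4q^3 ,$$
with $c$ independent of $c_0\le1$. Take $c_0<c$. ∎

### 3.4. Proofs of the theorems

By passing to subsequences, we may treat the cases $p\le8\log_2N$ and $p>8\log_2N$ separately.

**Proof of Theorem 2.** *Step 1: the intensity of the peaks.* Define $X$ and $V$ as in Section 3.2, with $t=1$. Given $H(\sigma)=N\mu$, the increments of $H$ around $\sigma$ have the law of
$$\hat X_S=X_S+V(|S|)H(\sigma)/N.\tag{3.16}$$
Let $\hat X^*=\max_{1\le|S|\le r}\hat X_S$ and $Q(\mu)=\mathbb P[\hat X^*\le0]$. The function $Q$ is nondecreasing and log-concave. We claim that, for $\mu\ge\beta-2\eta^3$,
$$-C(\lambda+1)\le\log Q(\mu)\le0,\qquad0\le(\log Q)'(\mu)\le C(\lambda+1)\log N.\tag{3.17}$$

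Suppose first that $p\le8\log_2N$. We have $P_1(\mu)=\mathbb EQ(\mu+z/\sqrt N)$ with $z$ standard Gaussian. Hence $Q(\beta-1/p)\ge P_1(\beta-2/p)-\mathrm e^{-N/(2p^2)}$, and (3.17) follows from (3.11) and (3.1).

Now suppose that $p>8\log_2N$, and take $\mu=1$. With $\rho=\xi(1-2|S|/N)$, the variable $\hat X_S$ has mean $-N(1-\rho)$ and variance $N(1-\rho^2)$. The inequality (3.4), which holds for all $0<x\le0.1$, gives
$$\mathbb P[\hat X_S\ge-L]\le\exp\big(L-0.38\min\{(p-1)|S|,N\}\big).$$
The sum over $1\le|S|\le r$ tends to $0$ for each $L$. Thus
$$\hat X^*\to-\infty\text{ in probability, uniformly in }\mu\ge1,\tag{3.18}$$
and (3.17) again follows from (3.1).

The energies of the configurations that maximize $H$ on their ball have intensity $\mathrm e^{\psi(E)}dE$, where
$$\psi(E)=\log\frac{2^N}{\kappa\sqrt{2\pi N}}-\frac{E^2}{2N}+\log Q(E/N).$$
This function is concave. By (3.17), $\psi(m_N)=O(\lambda+1)$ and
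$$\psi'(E)=-\beta+O(\eta^3)\quad\text{for }|E-\beta N|\le\eta^3N.\tag{3.19}$$
Define $a_N$ as the solution of $\psi(a_N)=\log\beta$ in this range. Then $a_N=m_N+O(\lambda+1)$, and $\mathrm e^{\psi(a_N+x)}\to\beta \mathrm e^{-\beta x}$ locally uniformly. By concavity, the expected number of peaks above $a_N+x$ is at most $\beta \mathrm e^{-x}$ for $x\ge0$.

*Step 2: Poisson convergence.* For later use we attach a mark to each $\sigma$. It is the decreasing rearrangement of the values $H(\tau)-\max_{B(\sigma)}H$, $\tau\in B(\sigma)$, continued by $-\infty$. Marks lie in the compact space $[-\infty,0]^{\mathbb N}$ with metric $\sum_i2^{-i}|\mathrm e^{y_i}-\mathrm e^{y_i'}|$.

Suppose that, for each $x$, the mark of a peak of energy $a_N+x$ converges in law to a distribution $\mathcal D$. We show that the marked peaks converge to the Poisson process of intensity $\nu=\beta \mathrm e^{-\beta x}dx\otimes\mathcal D$. If the marks are omitted, the same argument needs no assumption.

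Let $U$ be relatively compact with $\nu(\partial U)=0$. Let $\mathcal A$ be the event that $\sigma$ is a peak whose recentered energy and mark lie in $U$. For $\mu\ge\beta-\eta^3$, (3.17) gives
$$\mathbb P[|\hat X^*|\le2h]\le Q(\mu+2h)-Q(\mu-3h)=o(Q(\mu)).$$
A perturbation of the field by $h$ moves $\hat X^*$ and the mark by at most $2h$. Hence $|\Omega|\,\mathbb P[\mathcal A^\pm]\to\nu(U)$.

Let $T_j(\eta)$ be the number of $\eta$-separated $j$-tuples of peaks in $U$. A fraction $1-o(1)$ of $\Omega^j$ is $\eta/2$-separated. So, by Lemma 7, both $\mathbb ET_j(\eta)$ and $\mathbb ET_j(\eta/2)$ tend to $\nu(U)^j$.

Call a high $\sigma$ *isolated* if every high $\tau$ with $|R(\sigma,\tau)|>\eta$ satisfies $d(\sigma,\tau)\le r/4$. Let $n(U)$ count the isolated peaks in $U$. Distinct isolated peaks are $\eta$-separated, since ties have probability zero.

Conversely, take an $\eta/2$-separated tuple of peaks that does not extend to a tuple counted in Lemma 4. A high $\tau$ with $|R(\tau,\sigma^i)|>\eta$ is then within $r/4$ of some $\sigma^l$. We must have $l=i$, since otherwise $|R(\tau,\sigma^i)|\le\eta/2+\eta/2$. So all members of the tuple are isolated. It follows that
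$$\mathbb ET_j(\eta/2)-o(1)\le\mathbb E\big[n(U)(n(U)-1)\cdots(n(U)-j+1)\big]\le\mathbb ET_j(\eta).$$

Thus $n(U)$ converges to a Poisson variable of mean $\nu(U)$. As $\nu$ is diffuse, this implies convergence of the point process [13, Chapter 16]. The tail bound in Step 1 extends the convergence to $(-\infty,\infty]$.

By Lemma 4 with $j=1$, all high configurations are isolated with probability tending to one. On that event, and for large $N$, the peaks are exactly the high $\varrho$-extrema. This proves the Poisson convergence.

*Step 3: the centering.* Proposition 6 and the convergence of $M_N-a_N$ give the left inequality in (2.2). This is the only assertion of the theorem for which we require $\xi(x)=x^p$.

If $p>8\log_2N$, then $\lambda\to0$, and (3.18) gives $a_N=m_N+o(1)$. By (3.2), this is (2.1).

If $p\le8\log_2N$, Proposition 5 says that, for $\mu=\beta+O(1/p)$,
$$\int \mathrm e^{\psi(E)+\mu E}dE=\kappa^{-1}\exp\big(N\Lambda(\mu)+O(\Delta)+o(1)\big).\tag{3.20}$$
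Take $\mu=-\psi'(a_N)$, which is allowed by (3.19). Since $\psi(E)+E^2/(2N)$ is concave,
$$\psi(E)+\mu E\le\log\beta+\mu a_N-(E-a_N)^2/(2N).$$
Integrating, and using $\Lambda(\mu)\ge\mu\bar e_p$, gives the right inequality in (2.2).

Finally, let $\Delta\to0$. Let $Y$ have density proportional to $\mathrm e^{\psi(E)+y_*E}$. We have $\Lambda'(y_*)=\bar e_p$ and $\Lambda''=1+o(1)$ near $\beta$. By (3.20), the Laplace transform of $(Y-N\bar e_p)/\sqrt N$ converges to that of a standard Gaussian.

Log-concave densities that converge weakly to a continuous density converge uniformly [5, Proposition 2]. Evaluating at $0$, and using $\Lambda(y_*)=y_*\bar e_p$, we get
$$\psi(N\bar e_p)=-\log\big(\kappa\sqrt{2\pi N}\big)+o(1).$$
Together with (3.19), this proves (2.1). ∎

**Proof of Theorem 3.** The left inequality follows from Proposition 6 and Jensen's inequality.

For the right inequality we use superadditivity, as in Guerra and Toninelli [12]. Let $\tilde\xi(x)=x^p$ for even $p$, and $\tilde\xi(x)=\frac12(x^{p-1}+x^{p+1})$ for odd $p$. In both cases $\tilde\xi$ is convex on $[-1,1]$ and $\tilde\xi(x)\ge x^p$. Let $\tilde M_n$ be the maximum of the model with $n$ spins and covariance $n\tilde\xi(R)$.

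Consider $2^{8p}\le n\le2^{8p+1}$ and let $p\to\infty$. The Gumbel limit and the right inequality in (2.2) apply with $\alpha=1/9$. Moreover $\operatorname{Var}\tilde M_n\le n$ by the Gaussian Poincaré inequality, and $\sqrt n=o(np^4q^3)$. Hence, for all large $p$ and all such $n$,
$$\mathbb E\tilde M_n\ge n(\bar e_p-Cp^4q^3).$$

Split $N\ge2^{8p}$ spins into blocks whose sizes $n_i$ lie in this range, and place independent copies of the model on the blocks. If $R_i$ denotes the overlap in block $i$, the sum of these fields has variance $N$ and covariance
$$\sum_in_i\tilde\xi(R_i)\ge N\tilde\xi(R)\ge NR^p .$$
Slepian's inequality gives $\mathbb EM_N\ge\sum_i\mathbb E\tilde M_{n_i}\ge N(\bar e_p-Cp^4q^3)$. The expansion of $e_p$ now follows from (3.2). ∎

**Proof of Theorem 1.** (i) Here $\Delta\to0$, so (2.1) and (3.2) give $a_N=m_N-\lambda_\infty/\beta+o(1)$. By Lemma 4, with probability tending to one every high configuration lies in the ball of exactly one peak. In view of Step 2 above, it suffices to identify the limiting mark of a peak of energy $N\mu=a_N+x$.

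If $p>8\log_2N$, then $\lambda_\infty=0$, and the mark tends to $(0,-\infty,\dots)$ by (3.18).

Otherwise, (3.8) gives $\varepsilon_i=2p\beta+2\sqrt p\,z_i+o(1)$ in probability, uniformly in $i$. For every real $\varepsilon$,
$$N\bar\Phi\big(\beta\sqrt p-\varepsilon/(2\sqrt p)\big)\to\lambda_\infty \mathrm e^{\beta\varepsilon/2}.$$
So $\sum_i\delta_{\varepsilon_i}$ converges on $[-\infty,\infty)$ to the Poisson process on $\mathbb R$ of intensity $\frac12\lambda_\infty\beta \mathrm e^{\beta\varepsilon/2}d\varepsilon$.

Fix $k_0$. For $|S|\le k_0$, the Gaussian variable $X_S+\sum_{i\in S}\varepsilon_i$ has mean and variance $O(\zeta)$, because $V(k)=2pk+O(\zeta)$ for bounded $k$. Since $\zeta\log N\to0$, these variables tend to zero in probability, uniformly in $S$. By (3.16), $\max_{1\le|S|\le r}|\hat X_S-X_S|/|S|\to0$ in probability as well.

For larger sets, Lemma 8 with $s=2$ and $\delta=-1$ gives
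$$\mathbb P\big[\mathcal E_{-1},\ X_S\ge-|S|\text{ for some }k_0<|S|\le r\big]\le\sum_{k>k_0}(C/k)^k .$$
The event $\{\hat X^*\le0\}$ is contained in $\mathcal E_{-1}$ up to probability $o(1)$.

Let $N\to\infty$ and then $k_0\to\infty$. In the limit, $\{\hat X^*\le0\}$ becomes the event that the Poisson process has no negative point, which has probability $\mathrm e^{-\lambda_\infty}>0$. Conditioning on it restricts the process to $(0,\infty)$. The mark therefore converges to the ordered values $-\sum_{i\in S}\varepsilon_i$, over finite sets $S$, of this restricted process. These values tend to $-\infty$, so convergence of the marked peaks implies (i).

(ii) We argue along subsequences. By (3.2), $N\bar e_p=\beta N-(1+o(1))\lambda/\beta$. Also $\Delta=o(\lambda)$.

If $N\ge2^{8p}$, then $\sqrt N=o(\lambda)$, and the claim follows from Theorem 3 and $\operatorname{Var}M_N\le N$. Otherwise Theorem 2 applies. If $\Delta\to0$, the claim follows from (2.1). If $\Delta$ is bounded away from zero, then $\lambda=\Delta/(p^4q^2)\gg\log N$, and it follows from (2.2).

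Finally, (i) and (ii) show that $\Xi_N$ has the REM limit exactly when $\lambda\to0$. This is the stated condition on $p$. ∎

## 4. Open problems

### 4.1. The second critical window

When $\Delta$ lies between a constant and a multiple of $\log N$, Theorem 2 determines $a_N$ only up to $O(\log N)$. We expect that there is a constant $c_*>0$ such that
$$a_N=N\bar e_p-\ell_N-(c_*+o(1))\Delta+o(1)$$
throughout the range of Theorem 2. We also expect that $\bar e_p-e_p\sim c_*p^4q^3$. By (3.14), the first statement amounts to finding the asymptotics of $bJ_1/\mathbb EF$, which is determined by the sizes of the sets of spins that can be flipped at almost no cost.

### 4.2. Large clusters

In Theorem 1(i) the spins of a cluster flip independently of one another. When $\lambda\to\infty$, the smallest single-flip costs are of order $1/\lambda$, while two flips interact with strength $p/\sqrt N$. These scales meet at $p\sim\frac12\log_2N$. Theorem 2 shows that the ground state energy does not register this crossover. It would be interesting to describe the lowest excitations there, which should be sensitive to it.

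## References

1. L.-P. Arguin, A. Bovier and N. Kistler. Poissonian statistics in the extremal process of branching Brownian motion. *Ann. Appl. Probab.* **22** (2012).
2. A. Auffinger and W.-K. Chen. Parisi formula for the ground state energy in the mixed $p$-spin model. *Ann. Probab.* **45** (2017).
3. A. Auffinger, W.-K. Chen and Q. Zeng. The SK model is infinite step replica symmetry breaking at zero temperature. *Comm. Pure Appl. Math.* **73** (2020).
4. A. Bovier, I. Kurkova and M. Löwe. Fluctuations of the free energy in the REM and the $p$-spin SK models. *Ann. Probab.* **30** (2002).
5. M. Cule and R. Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. *Electron. J. Stat.* **4** (2010).
6. B. Derrida. Random-energy model: an exactly solvable model of disordered systems. *Phys. Rev. B* **24** (1981).
7. A. B. Dieker and B. Yakir. On asymptotic constants in the theory of extremes for Gaussian processes. *Bernoulli* **20** (2014).
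8. D. Gamarnik, A. Jagannath and E. C. Kızıldağ. Shattering in the Ising pure $p$-spin model. arXiv:2307.07461.
9. E. Gardner. Spin glasses with $p$-spin interactions. *Nuclear Phys. B* **257** (1985).
10. D. J. Gross and M. Mézard. The simplest spin glass. *Nuclear Phys. B* **240** (1984).
11. F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. *Comm. Math. Phys.* **233** (2003).
12. F. Guerra and F. L. Toninelli. The thermodynamic limit in mean field spin glass models. *Comm. Math. Phys.* **230** (2002).
13. O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.
14. M. R. Leadbetter, G. Lindgren and H. Rootzén. *Extremes and Related Properties of Random Sequences and Processes.* Springer, 1983.
15. S. Muirhead. A sprinkled decoupling inequality for Gaussian vectors and applications. *Electron. J. Probab.* **28** (2023).
16. R. G. Palmer and C. M. Pond. Internal field distributions in model spin glasses. *J. Phys. F* **9** (1979).
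17. A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** (1973).
18. E. Subag and O. Zeitouni. The extremal process of critical points of the pure $p$-spin spherical spin glass model. *Probab. Theory Related Fields* **168** (2017).
19. M. Talagrand. Rigorous low-temperature results for the mean field $p$-spins interaction model. *Probab. Theory Related Fields* **117** (2000).
20. M. Talagrand. Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. *J. Stat. Phys.* **126** (2007).
21. Y. Zhou. On the Gardner transition in the Ising pure $p$-spin glass, I and II. arXiv:2408.14630 and arXiv:2608.06523.
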